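\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\rk}{rk}

\title[Fano fourfolds with large anticanonical base locus: a short proof]{A short proof of the classification of Fano fourfolds with large anticanonical base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
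\subjclass[2020]{14J45, 14J35, 14D06}
\keywords{Fano manifold, anticanonical system, base locus, Weierstra\ss\ fibration}

\begin{document}

\begin{abstract}
Let $X$ be a smooth Fano fourfold with $h^0(X,-K_X)\geq 4$ whose anticanonical base scheme is a smooth irreducible surface. H\"oring and Secci proved that $X$ is the blow-down of a Weierstra\ss\ fibration over a Fano $\PP^1$-bundle. We give a short proof of their theorem. It needs neither a study of Calabi-Yau threefolds nor the classification of extremal contractions, and it treats all the base surfaces at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}
The anticanonical pencil of a del Pezzo surface of degree one has a single base point. Blowing it up, one obtains an elliptic surface in Weierstra\ss\ form whose zero section is the exceptional curve. By the work of Iskovskikh \cite{Isk77}, the two families of smooth Fano threefolds with anticanonical base points have a similar structure.

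In dimension four, H\"oring and Secci \cite{HS25a, HS25b} studied the case where the base locus is a surface, and they found the same picture. To state their result we need some of their terminology. A \emph{flat Weierstra\ss\ fibration} is a flat fibration of projective manifolds whose general fibre is an elliptic curve, together with a relatively ample section, called the distinguished section.

\begin{construction}[{\cite[Prop.5.1]{HS25b}}] \label{construction}
The input is a smooth projective surface $V$ and a globally generated vector bundle $\sF$ of rank two on $V$. Let $\zeta$ be the tautological class of $T:=\PP(\sF)$, put
$$
W := \sO_T \oplus \sO_T(-2\zeta) \oplus \sO_T(-3\zeta),
$$
and let $\zeta_W$ be the tautological class of $\Phi\colon \PP(W) \to T$. The output is a smooth divisor
$$
X' \in |3\zeta_W + \Phi^*(6\zeta)|
$$
containing the section $E:=\PP(\sO_T(-3\zeta))$, and the manifold $X$ obtained from $X'$ by blowing down $E \simeq T$ along the ruling $T \to V$.
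\end{construction}

In \cite[Prop.5.1]{HS25b} the divisor $X'$ is chosen general, which guarantees its smoothness. In the next statement, here as in \cite{HS25b}, it is the particular smooth member determined by $X$.

\begin{theorem}[{\cite[Thm.1.2]{HS25b}}] \label{theorem-main}
Let $X$ be a smooth Fano fourfold with $h^0(X,-K_X) \geq 4$, and suppose that the base scheme of $|-K_X|$ is a smooth irreducible surface $B$. Write $X'$ for the blow-up of $X$ along $B$ and $E \simeq \PP(\sN^*_{B/X})$ for its exceptional divisor. Then:
\begin{enumerate}[i.]
\item The fibration $\varphi\colon X' \to T$ defined by $|-K_{X'}|$ is a flat Weierstra\ss\ fibration, and $E$ is its distinguished section.
\item Both $B$ and $\PP(\sN^*_{B/X})$ are Fano, and $\sN^*_{B/X}$ is globally generated.
\item The manifolds $X'$ and $X$ arise from Construction \ref{construction} with $(V,\sF)=(B,\sN^*_{B/X})$.
\end{enumerate}
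\end{theorem}

The purpose of this paper is to give a short and complete proof of Theorem \ref{theorem-main}. H\"oring and Secci also determine which pairs $(V,\sF)$ occur and describe the resulting twenty-two families \cite[Cor.1.3, Sect.5]{HS25b}. We do not revisit this list.

\subsection{General strategy and structure of the proof}
The proof in \cite{HS25b} is, to our knowledge, the only one so far. Like that proof, ours begins with the fibration $\varphi$. Four things have to be shown.

\smallskip
\emph{The base $T$ is a threefold.} In \cite{HS25b} this rests on the main theorem of \cite{HS25a}, by which the general anticanonical divisor is not $\mathbb Q$-factorial. We show instead that $-K_X|_B$ has a nonzero section. This section cannot extend to $X$, which forces the general fibre of $\varphi$ to be irregular. If $T$ were not a threefold, that fibre would be a point or a K3 surface.

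\smallskip
\emph{The map $E \to T$ has degree $d=1$.} In \cite{HS25b} this follows from a theorem on fixed divisors in elliptic Calabi-Yau threefolds, proven by a long case analysis of surfaces with small invariants. We use topology. Two general anticanonical divisors meet in $B$ and a residual surface, and these are glued along a curve $C$ that covers a curve $\Gamma \subset T$ with degree $d$. The Lefschetz theorem leads to a decomposition over the integers
$$
H^1(C,\Z) = H^1(B,\Z) \oplus H^1(\Gamma,\Z).
$$
The second summand is nonzero and orthogonal to the first, and the cup product on it is divisible by $d$. Poincar\'e duality on $C$ gives $d=1$.

\smallskip
\emph{The divisor $E$ is a section and $\varphi$ is flat.} In \cite{HS25b} one first builds a del Pezzo fibration on $X$ and then a second elliptic fibration on $X'$, which is identified with $\varphi$ only after the classification. We prove the following statement, valid in every dimension.

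\begin{theorem} \label{theorem-section}
Let $\varphi\colon Z \to T$ be a fibration from a projective manifold onto a normal variety, with general fibre an elliptic curve $f$. Suppose that $K_Z$ is the pull-back of a Cartier divisor on $T$, and let $E$ be a $\varphi$-ample prime divisor with $E \cdot f=1$. Then $T$ is smooth and $\varphi$ is a flat Weierstra\ss\ fibration with distinguished section $E$.
\end{theorem}

The reason is that the fibrewise involution, the analogue of the Bertini involution, is biregular. Its fixed locus is smooth, so $E$ does not meet the divisor of points of order two.

\smallskip
\emph{The conormal bundle is nef.} In \cite{HS25b} this is done by lifting an MMP from $B$ to $X$ and treating $\PP^2$ and $\PP^1\times\PP^1$ separately, with the classification of fourfold contractions \cite{Kaw89, AW98, Tak99}. The Fano property of $\PP(\sN^*_{B/X})$ and global generation are then read off from an explicit list, which matches that of \cite{SW90}. We work with the equation $y^2=x^3+ax+b$. A curve of negative degree would lie on a smooth component of $\{b=0\}$, and adjunction on this surface contradicts the bound on the length of its extremal rays. Item ii.\ of Theorem \ref{theorem-main} then follows without a list.

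\smallskip
No result of \cite{HS25a, HS25b} is used below, but several ideas come from \cite{HS25b}. These are the setup and the relative ampleness of $E$ (Section 4 there), the comparison of adjoint systems through Koll\'ar's theorems (Step 1 in the proof of Theorem 1.4), the degree computation when $T$ is a surface (Lemma 4.3), the integrality of cycles of degree one (Lemma 2.13), and the observation that negativity of the conormal bundle tends to make the Weierstra\ss\ model singular (Lemma 6.6). Other debts are indicated where they occur.

\section{Notation and basic results}

The ground field is $\C$. A fibration is a surjective morphism with connected fibres between normal projective varieties. Projective bundles parametrise quotients of rank one, and $\simeq$ stands for linear equivalence when applied to divisors. We use freely the theorems of Bertini, Kodaira and Lefschetz \cite{Laz04}, the cone and basepoint-free theorems \cite[Thm.1.24, Thm.3.3]{KM98}, and the fact that Fano manifolds are simply connected.

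\subsection{Technical preliminaries}

\begin{theorem}[{Koll\'ar \cite[Thm.2.1, Prop.7.6]{Kol86}}] \label{theorem-kollar}
Let $\varphi\colon Z \to T$ be a fibration with $Z$ smooth, and let $H$ be an ample Cartier divisor on $T$. The sheaves $R^i\varphi_*\omega_Z$ are torsion-free, and $H^j(T, R^i\varphi_*\omega_Z \otimes \sO_T(H))=0$ for $j>0$. If $T$ is smooth and $k=\dim Z-\dim T$, then $R^k\varphi_*\omega_Z \simeq \omega_T$.
\end{theorem}

\begin{theorem}[{Fujita \cite[Thm.4.2]{Fuj90}}] \label{theorem-fujita}
Let $\Theta$ be an ample Cartier divisor on a projective variety $Q$ of dimension $k$. Then $\dim \Bs|\Theta| < k+\Theta^k-h^0(Q,\Theta)$, where $\dim \emptyset=-1$. In particular $|\Theta|$ is basepoint-free if $h^0(Q,\Theta) \geq k+\Theta^k$.
\end{theorem}

The next lemma is a consequence of Sommese's extension theorem \cite{Som76}. We include his argument in the case we need.

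\begin{lemma} \label{lemma-sommese}
Let $X$ be a smooth Fano fourfold and $Y \in |-K_X|$ a smooth divisor. If $g\colon Y \to U$ is a fibration onto a curve, its general fibre $F$ satisfies $H^1(F,\sO_F)=0$.
\end{lemma}

\begin{proof}
By the Lefschetz theorem we have $H^1(Y,\sO_Y)=0$, so $U \simeq \PP^1$, and there is a divisor $G$ on $X$ with $G|_Y \simeq F$. For $k \geq 1$, Kodaira vanishing on $Y$ and $F$ and the sequence
$$
0 \to \sO_Y(kK_X) \to \sO_Y(G+kK_X) \to \sO_F(kK_X) \to 0
$$
give $H^1(Y,\sO_Y(G+kK_X))=0$. Hence $H^1(X,G+(k+1)K_X) \to H^1(X,G+kK_X)$ is onto. These groups vanish for $k \gg 0$, so $H^1(X,G+K_X)=0$ and the two sections defining $g$ lift to $X$. The common zero locus of the lifts misses the ample divisor $Y$. It has codimension at most two, so it is empty. Thus $g$ extends to a morphism $X \to \PP^1$. Now $F$ is an anticanonical divisor in a general fibre, which is a smooth Fano threefold, and Kodaira vanishing concludes.
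\end{proof}

\subsection{Some surface theory}

The following is a variant of Kawamata's nonvanishing theorem \cite[Thm.3.1]{Kaw00}; compare also \cite[Sect.4]{HS25a}.

\begin{lemma} \label{lemma-nonvanishing}
Let $B$ be a smooth projective surface and $C \subset B$ a nonempty smooth curve, possibly disconnected. If $A:=K_B+C$ is ample, then $H^0(B,A) \neq 0$.
\end{lemma}

\begin{proof}
We have $h^2(B,A)=h^0(B,-C)=0$, so Riemann-Roch gives
$$
h^0(B,A) \geq \chi(\sO_B)+\tfrac12 A \cdot C.
$$
This is positive if $\chi(\sO_B) \geq 0$. Otherwise, by Castelnuovo's theorem \cite[Thm.X.4]{Bea96}, the surface $B$ fibres over a curve of genus $q=1-\chi(\sO_B) \geq 2$ with general fibre $f \simeq \PP^1$. Then $C \cdot f=A\cdot f+2 \geq 3$. Every component $C_i$ of $C$ satisfies
$$
A \cdot C_i=\deg K_{C_i} \geq (C_i \cdot f)(2q-2),
$$
by the Hurwitz formula if $C_i\cdot f>0$ and by ampleness if $C_i \cdot f=0$. Therefore $h^0(B,A) \geq (1-q)+3(q-1)>0$.
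\end{proof}

\subsection{Fibrations}

The fibres of a flat Weierstra\ss\ fibration are local complete intersection curves of degree one with respect to an ample divisor. So they are integral curves of arithmetic genus one, and the classical normal form applies.

\begin{theorem}[{\cite{Del75}, \cite[Thm.2.1]{Nak88}}] \label{theorem-weierstrass}
Let $Z \to T$ be a flat Weierstra\ss\ fibration with distinguished section $E$, and view $\zeta:=-E|_E$ as a divisor class on $T$. There are sections $a \in H^0(T,4\zeta)$ and $b \in H^0(T,6\zeta)$ such that $Z$ is isomorphic over $T$ to the hypersurface
$$
\{y^2z=x^3+axz^2+bz^3\} \subset \PP\bigl(\sO_T \oplus \sO_T(-2\zeta) \oplus \sO_T(-3\zeta)\bigr),
$$
where $z,x,y$ are the coordinates given by the three summands, in this order. The section $E$ corresponds to $\{x=z=0\}$.
\end{theorem}

\section{Rational sections of elliptic fibrations}

The first step below is the usual argument showing that birational minimal models agree in codimension one, cf.\ \cite[Sect.3.8]{KM98}.

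\begin{proof}[Proof of Theorem \ref{theorem-section}]
The divisor $E$ defines a rational point of the generic fibre, which we take as the origin. Multiplication by $-1$ is then a birational involution $\iota\colon Z \dashrightarrow Z$ over $T$.

\smallskip
\emph{Step 1. The involution $\iota$ is biregular.}
Choose a projective manifold $\tilde Z$ and birational morphisms $\alpha,\beta\colon \tilde Z \to Z$ with $\beta=\iota\circ\alpha$. Since $\varphi\circ\alpha=\varphi\circ\beta$ and $K_Z$ comes from $T$, we have $\alpha^*K_Z \simeq \beta^*K_Z$. So the ramification divisors of $\alpha$ and $\beta$ are linearly equivalent. An effective exceptional divisor is the only member of its linear system, so they are equal. As $Z$ is smooth, their components are exactly the exceptional divisors of $\alpha$ and of $\beta$, respectively. Hence $\iota$ is an isomorphism in codimension one.

The map $\iota$ preserves $E$ and commutes with $\varphi$, so it preserves an ample class of the form $E+\varphi^*H$. It therefore acts linearly on the sections of a very ample multiple of this class, and so it is an automorphism.

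\smallskip
\emph{Step 2. A divisor disjoint from $E$.}
Let $R \subset Z$ be the closure of the set of points of order exactly two in the generic fibre. It is a divisor with $R \cdot f=3$. The divisor $E$ and the components of $R$ are distinct irreducible components of the fixed locus of $\iota$. The fixed locus of an involution of a manifold is smooth, so
$$
R \cap E=\emptyset \qquad \mbox{and} \qquad E \mbox{ is smooth}.
$$

\emph{Step 3. Every point $u \in Z$ lies on an irreducible curve $f_u \subset \varphi^{-1}(\varphi(u))$ that meets $R$.}
Choose a map from a smooth pointed curve $(\Delta,0) \to (Z,u)$ whose general point lands in a general fibre of $\varphi$. The component of $Z \times_T \Delta$ that dominates $\Delta$ is flat over $\Delta$ and contains the graph of $\Delta \to Z$. Its fibre over $0$ is an effective one-cycle $f_u$ in $\varphi^{-1}(\varphi(u))$ which passes through $u$ and is numerically equivalent to $f$. Since $E$ is $\varphi$-ample and $E \cdot f_u=1$, this cycle is irreducible. It meets $R$ because $R \cdot f_u=3$.

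\smallskip
\emph{Step 4. Conclusion.}
Let $F$ be an irreducible component of a fibre of $\varphi$, and let $u \in F$ lie on no other component. Then $f_u \subset F$, so $F$ meets the Cartier divisor $R$. If $\dim F \geq 2$, then $F \cap R$ contains a curve. This curve meets the $\varphi$-ample divisor $E$, contradicting Step 2. So $F$ is a curve, and it is not contained in $E$ since it meets $R$.

Thus the birational morphism $E \to T$ is finite. As $T$ is normal, it is an isomorphism. In particular $T$ is smooth, and the equidimensional morphism $\varphi$ is flat.
\end{proof}

\section{A structure result}

In this section we check that Theorem \ref{theorem-section} applies to the blow-up $X'$.

\begin{setup} \label{setup}
Let $X$ and $B$ be as in Theorem \ref{theorem-main}, and let $\mu\colon X' \to X$ be the blow-up. Put
$$
\sF:=\sN^*_{B/X}, \qquad A:=-K_X|_B, \qquad M:=-K_{X'} \simeq \mu^*(-K_X)-E.
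$$
Let $p\colon E=\PP(\sF) \to B$ be the projection, $\ell$ a fibre of $p$, and $\zeta=-E|_E$ the tautological class. Then $M|_E \simeq \zeta+p^*A$, so $M \cdot \ell=1$. Adjunction gives
\begin{equation} \label{adjunction}
-K_B \simeq A+\det\sF, \qquad -K_E \simeq M|_E+\zeta, \qquad K_E+2M|_E \simeq p^*A.
\end{equation}

Since $B$ is the base scheme of $|-K_X|$, the system $|M|$ is basepoint-free and $H^0(X',M)=H^0(X,-K_X)$. Let $\varphi\colon X' \to T$ be the fibration in the Stein factorisation of the morphism defined by $|M|$, so that $M \simeq \varphi^*H$ with $H$ ample and globally generated. The divisor $2M+E \simeq M+\mu^*(-K_X)$ is semiample and positive on every curve. So it is ample, and $E$ is $\varphi$-ample.

The morphism defined by $|M|$ maps $\ell$ onto a line, and its image spans a projective space of dimension at least three. Hence
\begin{equation} \label{degree}
\dim T \geq 2, \qquad \mbox{and} \qquad H^2 \geq 2 \ \mbox{ if } \dim T=2.
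\end{equation}
Finally we fix two general sections $s_1,s_2 \in H^0(X',M)=H^0(T,H)$ and set
$$
S:=\{s_1=s_2=0\} \subset X', \qquad C:=S \cap E.
$$
By \eqref{degree} the surface $S$ is not empty. By Bertini's theorem $S$ and $C$ are smooth, possibly disconnected.
\end{setup}

\begin{lemma} \label{lemma-lefschetz}
In Setup \ref{setup}, the curve $C$ is not empty and the natural map
$$
H_1(C,\Z) \to H_1(E,\Z) \oplus H_1(S,\Z)
$$
is surjective. Moreover $p$ embeds $C$ into $B$, and $K_B+C \simeq A$.
\end{lemma}

\begin{proof}
Let $X_i \subset X$ be the complement of the anticanonical divisor defined by $s_i$. Then $\mu$ identifies $X' \setminus (E \cup S)$ with $X_1 \cup X_2$. The smooth fourfolds $X_1$, $X_2$ and $X_1 \cap X_2$ are affine, so their integral cohomology vanishes in degrees above four by the Andreotti-Frankel theorem \cite[Thm.3.1.1]{Laz04}. By duality and Mayer-Vietoris,
$$
H_j(X',E\cup S;\Z) \simeq H^{8-j}(X_1 \cup X_2,\Z)=0 \qquad \mbox{for } j \leq 2.
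$$
Since $X'$ is simply connected, $E \cup S$ is connected and $H_1(E \cup S,\Z)=0$. So $C \neq \emptyset$, and the Mayer-Vietoris sequence of $E \cup S$ gives the surjectivity.

The space $H^0(X',M)$ generates the rank two bundle $p_*\sO_E(M) \simeq \sF \otimes \sO_B(A)$. As $B$ is a surface, the general sections $\bar s_1,\bar s_2$ of this bundle induced by $s_1,s_2$ have no common zero. Hence $p$ maps $C$ isomorphically onto the zero scheme of $\bar s_1 \wedge \bar s_2$. Its class is $\det \sF+2A \simeq A-K_B$ by \eqref{adjunction}.
\end{proof}

\begin{lemma} \label{lemma-sections}
In Setup \ref{setup} we have
$$
0<h^0(B,A) \leq h^0\bigl(T,R^1\varphi_*\omega_{X'} \otimes \sO_T(2H)\bigr).
$$
\end{lemma}

\begin{proof}
The first inequality follows from Lemmas \ref{lemma-lefschetz} and \ref{lemma-nonvanishing}. For the second, consider
$$
0 \to \sO_{X'}(M) \to \mu^*\sO_X(-K_X) \to p^*\sO_B(A) \to 0.
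$$
All the sections of the middle term vanish on $E$, so $H^0(B,A)$ injects into $H^1(X',M)$. Now $M \simeq K_{X'}+\varphi^*(2H)$, and $H^1(T,\varphi_*\omega_{X'} \otimes \sO_T(2H))=0$ by Theorem \ref{theorem-kollar}. By the Leray spectral sequence, $H^1(X',M)$ injects into $H^0(T,R^1\varphi_*\omega_{X'} \otimes \sO_T(2H))$.
\end{proof}

\begin{proposition} \label{proposition-dimension}
In Setup \ref{setup} we have $\dim T=3$.
\end{proposition}

\begin{proof}
The sheaf $R^1\varphi_*\omega_{X'}$ is torsion-free by Theorem \ref{theorem-kollar} and nonzero by Lemma \ref{lemma-sections}. The general fibre $F$ of $\varphi$ has trivial canonical bundle, so $H^1(F,\sO_F) \neq 0$. In particular $\dim T \neq 4$, and by \eqref{degree} it remains to exclude $\dim T=2$.

In that case a general $U \in |H|$ is a smooth irreducible curve, and $Y':=\varphi^*U \in |M|$ is smooth. If $Y'$ contained a fibre $\ell$ of $p$, then $\ell$ would map onto $U$, and \eqref{degree} would give $1=M \cdot \ell \geq H \cdot U \geq 2$. So $Y'$ meets every fibre of $p$ in one reduced point, and $\mu$ maps $Y'$ isomorphically onto a member of $|-K_X|$. Lemma \ref{lemma-sommese}, applied to $Y' \to U$, yields $H^1(F,\sO_F)=0$, a contradiction.
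\end{proof}

The general fibre of $\varphi$ is therefore an elliptic curve, and the $\varphi$-ample divisor $E$ maps onto $T$ with some degree $d \geq 1$. The last step of the next proof uses a fact familiar from the theory of Prym varieties \cite{Mum74}: pulling back along a cover of curves multiplies the polarisation by the degree.

\begin{proposition} \label{proposition-degree}
In Setup \ref{setup} we have $d=1$.
\end{proposition}

\begin{proof}
Set $\Gamma:=\{s_1=s_2=0\} \subset T$, so that $S=\varphi^{-1}(\Gamma)$. Since $T=\varphi(E)$ is a normal threefold, Bertini's theorem shows that $C$ and $\Gamma$ are smooth irreducible curves and that $\Gamma$ lies in the smooth locus of $T$. The induced map $\varphi_C\colon C \to \Gamma$ has degree $d$, and $E \to T$ is \'etale at the general point of $C$. Let
$$
\Omega \subset H^0(C,K_C)
$$
be the image of $H^0(B,K_B+C)$ under restriction. By \eqref{adjunction} and Lemma \ref{lemma-lefschetz} it is also the image of $H^0(E,K_E+2M|_E)$, since adjunction in $B$ and adjunction in $E$ give isomorphisms $\sO_C(A) \simeq \omega_C$ that differ by a constant. The general curve $C \subset E$ is not contained in the zero locus of a given nonzero section of $p^*A$, so $\Omega \neq 0$ by Lemma \ref{lemma-sections}.

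\smallskip
\emph{Step 1. We have $\Omega \subset \varphi_C^*H^0(\Gamma,K_\Gamma)$.}
Let $\rho\colon \tilde T \to T$ be a resolution that is an isomorphism over the smooth locus. Let $\tilde X \to X'$ be a birational morphism from a projective manifold such that $\varphi$ induces a fibration $\tilde\varphi\colon \tilde X \to \tilde T$. Grauert-Riemenschneider vanishing, the Leray spectral sequence and Theorem \ref{theorem-kollar} give a map
$$
R^1\varphi_*\omega_{X'} \simeq R^1(\rho\circ\tilde\varphi)_*\omega_{\tilde X} \to \rho_*R^1\tilde\varphi_*\omega_{\tilde X} \simeq \rho_*\omega_{\tilde T}.
$$
It is generically an isomorphism and its source is torsion-free, so it is injective. By Lemma \ref{lemma-sections} we obtain
$$
h^0(E,K_E+2M|_E)=h^0(B,A) \leq h^0(\tilde T,K_{\tilde T}+2\rho^*H).
$$
On the other hand, the dominant rational map $E \dashrightarrow \tilde T$ is defined in codimension one, so pulling back forms gives an injection
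$$
H^0(\tilde T,K_{\tilde T}+2\rho^*H) \to H^0(E,K_E+2M|_E).
$$
This injection is thus bijective. If $\sigma$ is the pull-back of $\tau$, the residue of $\sigma/(s_1s_2)$ along $C$ is the pull-back of the residue of $\tau/(s_1s_2)$ along $\Gamma$, as one checks at a point where $E \to T$ is \'etale. This proves the inclusion.

\smallskip
\emph{Step 2. Two sublattices.}
Let $\Lambda:=H^1(C,\Z)$ with the cup product pairing, which is unimodular. We have $H_1(E,\Z) \simeq H_1(B,\Z)$, and $H_1(S,\Z) \to H_1(\Gamma,\Z)$ is onto because $S \to \Gamma$ has connected fibres. So by Lemma \ref{lemma-lefschetz} the map $H_1(C,\Z) \to H_1(B,\Z) \oplus H_1(\Gamma,\Z)$ is onto. Dually, the pull-back
$$
H^1(B,\Z) \oplus H^1(\Gamma,\Z) \to \Lambda
$$
is injective with torsion-free cokernel. Denote the images of the two summands by $\Lambda_B$ and $\Lambda_\Gamma$.

The space $\Omega$ is the kernel of the connecting map $H^0(C,K_C) \to H^1(B,K_B)$, which is Serre dual to the restriction $H^1(B,\sO_B) \to H^1(C,\sO_C)$. In other words, $\Omega$ consists of the holomorphic forms on $C$ that are orthogonal to $\Lambda_B$. Since $\Lambda_B$ is a sub-Hodge structure, so is its orthogonal complement $\Lambda_B^\perp \subset \Lambda$. With Step 1 we get
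\begin{equation} \label{orthogonal}
0 \neq \Lambda_B^\perp \otimes \C=\Omega \oplus \overline{\Omega} \subset \Lambda_\Gamma \otimes \C.
\end{equation}

\emph{Step 3. Conclusion.}
By \eqref{orthogonal} we have $\rk\Lambda_B+\rk\Lambda_\Gamma \geq \rk\Lambda_B+\rk\Lambda_B^\perp=\rk\Lambda$. The torsion-free cokernel in Step 2 therefore vanishes, that is
$$
\Lambda=\Lambda_B \oplus \Lambda_\Gamma.
$$
By \eqref{orthogonal} again, $\Lambda_B^\perp$ contains a primitive vector $w$ of $\Lambda$, and $w \in \Lambda_\Gamma$. The pairing on $\Lambda_\Gamma$ is $d$ times the cup product of $\Gamma$, so
$$
w \cdot \Lambda=w \cdot \Lambda_\Gamma \subset d\,\Z.
$$
But $w \cdot \Lambda=\Z$, since $w$ is primitive and $\Lambda$ is unimodular. Hence $d=1$.
\end{proof}

\section{The conormal bundle}

\begin{proposition} \label{proposition-nef}
Let $Z \to T$ be a flat Weierstra\ss\ fibration over a threefold, with distinguished section $E$, and set $\zeta:=-E|_E$. If $H:=-K_T-\zeta$ is ample, then $\zeta$ is nef.
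\end{proposition}

\begin{proof}
Let $a \in H^0(T,4\zeta)$ and $b \in H^0(T,6\zeta)$ be as in Theorem \ref{theorem-weierstrass}. Suppose that $a(t)=b(t)=0$ for some $t \in T$. The point $x=y=0$ over $t$ lies on $Z$, and the differential of $y^2-x^3-ax-b$ at this point is $-db(t)$. Since $Z$ is smooth, it does not vanish. Hence
\begin{equation} \label{smooth}
D:=\{b=0\} \mbox{ is a smooth surface at every point of } \{a=b=0\}.
\end{equation}

Assume that $\zeta \cdot \gamma<0$ for an irreducible curve $\gamma \subset T$. Then $a$ and $b$ vanish on $\gamma$. By \eqref{smooth}, the scheme $D$ is a divisor and $\gamma$ lies in its smooth locus. Let $D_0$ be the irreducible component of $D$ containing $\gamma$. Adjunction gives
$$
K_D \simeq (5\zeta-H)|_D,
$$
so $K_D \cdot \gamma \leq -6$, and $\gamma^2 \geq -2-K_D\cdot\gamma>0$ on $D_0$. Thus $\gamma$ has nonnegative degree on every effective Cartier divisor of $D_0$. As $4\zeta \cdot \gamma<0$, the section $a$ vanishes identically on $D_0$. By \eqref{smooth} the divisor $D$ is then smooth along all of $D_0$.

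So $D_0$ is a smooth projective surface on which $K_{D_0}+H|_{D_0} \simeq 5\zeta|_{D_0}$ is not nef. By the cone theorem this divisor is negative on an extremal rational curve $\gamma'$ with $-K_{D_0} \cdot \gamma' \leq 3$. We obtain
$$
-3<(K_{D_0}+H|_{D_0}) \cdot \gamma'=5\,\zeta \cdot \gamma'<0,
$$
which is impossible because $\zeta \cdot \gamma'$ is an integer.
\end{proof}

\begin{lemma} \label{lemma-generated}
Let $\sF$ be a nef vector bundle of rank two on a smooth projective surface $B$ such that $A:=-K_B-\det\sF$ is ample. Then $B$ and $\PP(\sF)$ are Fano, and $\sF$ is globally generated.
\end{lemma}

\begin{proof}
Let $p\colon T:=\PP(\sF) \to B$ be the projection and $\zeta$ the tautological class. The divisor $-K_B \simeq A+\det\sF$ is ample since $\det \sF$ is nef. The divisor $-K_T \simeq 2\zeta+p^*A$ is ample since $\zeta$ is nef and $p$-ample.

Write $c_i=c_i(\sF)$, so that $\zeta^3=c_1^2-c_2$ and $p^*A \cdot \zeta^2=A \cdot c_1$. Kodaira vanishing on $T$ and Riemann-Roch on $B$ give
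\begin{equation} \label{RR}
h^0(T,\zeta)=\chi(B,\sF)=2+\tfrac12 c_1 \cdot (c_1-K_B)-c_2=2+\zeta^3+\tfrac12\, p^*A \cdot \zeta^2.
\end{equation}
By the basepoint-free theorem there are a fibration $\eta\colon T \to Q$ and an ample Cartier divisor $\Theta$ on $Q$ with $\zeta \simeq \eta^*\Theta$. It suffices to show that $|\Theta|$ is basepoint-free.

If $\dim Q=1$, then $Q \simeq \PP^1$ and this is clear. If $\dim Q=2$, the general fibre $f$ of $\eta$ is a smooth rational curve, so $p^*A \cdot f=-K_T \cdot f=2$ and \eqref{RR} reads $h^0(Q,\Theta)=2+\Theta^2$. If $\dim Q=3$, then $\eta$ is birational, so $p^*A \cdot \zeta^2>0$ and \eqref{RR} gives $h^0(Q,\Theta) \geq 3+\Theta^3$. In the last two cases Theorem \ref{theorem-fujita} applies.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
We keep the notation of Setup \ref{setup}. By Propositions \ref{proposition-dimension} and \ref{proposition-degree}, the general fibre of $\varphi$ is an elliptic curve on which the $\varphi$-ample prime divisor $E$ has degree one. Since $K_{X'} \simeq -\varphi^*H$, Theorem \ref{theorem-section} gives item i.

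We now identify $T$ with $E=\PP(\sF)$ by means of $\varphi$. Then $H \simeq M|_E$, so \eqref{adjunction} says that $-K_T-\zeta \simeq H$ and $-K_B-\det\sF \simeq A$. Both divisors are ample. Hence $\sF$ is nef by Proposition \ref{proposition-nef}, and Lemma \ref{lemma-generated} gives item ii.

In particular $(B,\sF)$ is a valid input for Construction \ref{construction}. By Theorem \ref{theorem-weierstrass}, the manifold $X'$ is a hypersurface $y^2z=x^3+axz^2+bz^3$ in $\PP(W)$. The coordinates $z,x,y$ are sections of $\zeta_W$, $\zeta_W+\Phi^*(2\zeta)$ and $\zeta_W+\Phi^*(3\zeta)$. So $X'$ is a smooth member of $|3\zeta_W+\Phi^*(6\zeta)|$, and $E=\{x=z=0\}=\PP(\sO_T(-3\zeta))$. Finally $\mu$ is the blow-down of $E$ along the ruling $\PP(\sF) \to B$. This is item iii.
\end{proof}

\begin{remark}
The del Pezzo fibration of \cite[Thm.1.5]{HS25b} is now a consequence. The morphism $p \circ \varphi\colon X' \to B$ is constant on the fibres of $\mu$, so it descends to a fibration $\pi\colon X \to B$ with section $B$. The fibre over $v$ is the image of the integral surface $X'_v:=\varphi^{-1}(p^{-1}(v))$, so $\pi$ is flat with integral fibres. Their anticanonical degree is $(M+E)^2 \cdot X'_v=0+2-1=1$.
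\end{remark}

\begin{remark}
The hypothesis $h^0(X,-K_X) \geq 4$ enters only through \eqref{degree}. If $h^0(X,-K_X)=3$, then $T$ is a surface, and Lemmas \ref{lemma-lefschetz} and \ref{lemma-sections} still hold. The proof of Proposition \ref{proposition-dimension} then shows that the general fibre of $\varphi$ is an abelian surface and that $H^2=1$, so $T \simeq \PP^2$ as in \cite[Rem.4.4]{HS25b}. Secci \cite{Sec26} has recently constructed Fano fourfolds with $h^0(X,-K_X)=3$ and a two-dimensional base locus. He obtains such an abelian fibration for them, provided that their base scheme is smooth and irreducible.
\end{remark}

\end{document}
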